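# Dynamic Set Packing Below $k/2$ with Small Polynomial Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximal matching in a hypergraph of rank $k$ is a $k$-approximation for $k$-set packing, and it can be maintained very quickly under edge insertions and deletions. Static algorithms reach the much better ratio $(1/4+o(1))k$, which is optimal unless $\mathsf{NP}\subseteq\mathsf{BPP}$. For $k\ge3$, it has been open whether a fast dynamic algorithm can recover any part of this gap.

We prove that for every constant $L\ge1$, a $\big(\frac{L}{2L+2}+o(1)\big)k$-approximation can be maintained with worst-case update time $\Delta^{1/L}\operatorname{polylog} n$. Here $\Delta$ is the maximum degree, the $o(1)$ term vanishes as $k$ grows, and the adversary is oblivious. The leading constant is therefore the optimal $1/4$ with update time $\widetilde O(\Delta)$, is $1/3$ with update time $\widetilde O(\sqrt\Delta)$, and stays below $1/2$ with update time $\widetilde O(\Delta^\epsilon)$ for every $\epsilon>0$. A second algorithm beats the ratio $k$ in time $\widetilde O(\Delta^\epsilon)$ for every fixed $k\ge2$.

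Our result also gives a static $(1/4+o(1))k$-approximation in near-linear time. The algorithm of Hajiaghayi and Mittal (2026) takes $O(m^7\log^2m)$ time on $m$ sets for fixed $k$.

## 1 Introduction

In $k$-set packing we are given a hypergraph whose edges have at most $k$ vertices, and we seek a largest *matching*, that is, a largest family of disjoint edges. Every maximal matching is a $k$-approximation. Local search improves the ratio to $k/2+\epsilon$ [HS89] and to $(k+1)/3+\epsilon$ [Cyg13]. Hajiaghayi and Mittal [HM26] recently obtained $k/4+O(\sqrt k)$ and proved that the constant $1/4$ cannot be improved unless $\mathsf{NP}\subseteq\mathsf{BPP}$; see also [ATB26].

The fully dynamic problem, in which edges are inserted and deleted, has remained at ratio $k$. Assadi and Solomon [AS21] maintain a maximal matching in $O(k^2)$ expected amortized time, and parallel versions appear in [GT24, BB25]. For monotone submodular objectives, the ratio $k+1+2\sqrt k+\epsilon$ was obtained in [HMMY26].

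More is known for graphs, where Onak and Rubinfeld [OR10] raised the question of beating maximal matching. Behnezhad, Łącki and Mirrokni [BLM20] obtained ratio $2-\Omega_\epsilon(1)$ with update time $\widetilde O(\Delta^\epsilon)$, and Behnezhad and Khanna [BK22] gave further trade-offs. For $k\ge3$, we know of no algorithm that beats $k$ with update time polynomially smaller than the maximum degree $\Delta$. This leaves the following question.

> *Can a fast dynamic algorithm for $k$-set packing beat maximal matching, and how close can it come to the static ratio?*

We show that arbitrarily small polynomial update time suffices to gain more than a factor of two when $k$ is large.

> **Theorem 1.** There is an absolute constant $c$ with the following property. For all constants $L\in\mathbb N$, $\delta\in(0,1)$ and $k\ge cL/\delta^5$, a randomized fully dynamic algorithm maintains, with high probability, a
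> $$\Big(\frac{L}{2L+2}+\delta\Big)k\text{-approximate}$$
> maximum matching of a rank-$k$ hypergraph in worst-case update time $\Delta^{1/L}\operatorname{polylog}n$.

For $L=1$ the leading constant is $1/4$. By the hardness result of [HM26], no algorithm with polynomial update time has a better one unless $\mathsf{NP}\subseteq\mathsf{BPP}$. This case also speeds up the static algorithm of [HM26], which runs in $O(m^7\log^2m)$ time for fixed $k$. (That algorithm is deterministic, has a smaller lower-order term, and extends to weights.)

> **Corollary 2.** For all constants $\delta\in(0,1)$ and $k\ge c/\delta^5$, a $(1/4+\delta)k$-approximation for $k$-set packing on $m$ sets can be computed in expected time $m\operatorname{polylog}m$.

Theorem 1 needs $k$ to be large compared with $L$. Our last result covers all ranks, including 3-dimensional matching. For $k=2$, a bound of this form is due to [BLM20].

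> **Theorem 3.** For all constants $k\ge2$ and $L\ge1$, a randomized fully dynamic algorithm maintains, with high probability, a $(k-2^{-O(kL)})$-approximate maximum matching of a rank-$k$ hypergraph in worst-case update time $\Delta^{1/L}\operatorname{polylog}n$.

The adversary is oblivious: the update sequence does not depend on our random bits. The exponents hidden in $\operatorname{polylog}$ depend on the constants $k,L,\delta$. As in [BFH19], the algorithm stores several matchings as lists and keeps a pointer to its current answer. A single explicit list can be maintained in the same amortized time (Remark 6.4). We do not know whether the trade-off in Theorem 1 is optimal for $L\ge2$, and we do not treat weights.

## 2 Our Techniques

This section outlines the proof of Theorem 1 informally. Let $\mu$ be the size of a maximum matching.

We use $L$ sampling rates $p_1<\dots<p_L=1$, with consecutive rates a factor $\Delta^{1/L}$ apart. Level $j$ samples the surviving edges at rate $p_j$, extends a summary of size $\widetilde O(\mu)$, and discards every edge that the summary accounts for. Only $\widetilde O(\mu/p_j)$ edges survive it. The adversary needs about $\mu/p_j$ updates to damage the sample, so the cost per update is about $p_j/p_{j-1}$. For graphs, this use of scales goes back to [BLM20], and the lazy rebuilding schedule is that of [BK22]. Later levels cannot revisit a discarded edge, so they must preserve the reason for discarding it.

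For graphs, a good summary is an edge-degree constrained subgraph [BS16, BK22]; a hypergraph version appears in [HS20]. It keeps edges whose vertex degrees have a small sum and discards those with a large sum. Such constraints alone certify only a fractional matching, which can be almost $k$ times larger than any integral one. For example, the lines of a projective plane may satisfy all the degree constraints although every two of them intersect.

We therefore require the summary to be *spread*: a subfamily with small matching number must have few edges. For spread hypergraphs, an adaptation of the rounding of Hajiaghayi and Mittal [HM26] gives almost four times the matching guaranteed by Turán's bound.

Our main new step is to find spread subhypergraphs in near-linear time when degrees are large. Given any edge set, we either find a large spread multiset in it or produce a short certificate that its matching number is small. The certificate also applies to edges outside the sample, which lets a level discard edges that it has not seen. We obtain it by combining iterative reweighting [Cla95] with representative families [Mon85].

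Each level inserts spread multisets of low-degree edges until it obtains such a certificate. A potential function bounds the number of insertions independently of $k$, so the summary stays spread. Building the summary in $L$ stages raises the second moment of its degrees by a factor of at most $2L/(L+1)$. Multiplying by the rounding constant $1/4$ gives $L/(2L+2)$.

## 3 Preliminaries

The vertex set has size $n\ge2$ and is fixed. An *edge* is a nonempty set of at most $k$ vertices, so there are at most $n^k$ possible edges. The dynamic hypergraph $G$ starts empty, and $\Delta$ is a known bound on its degrees. We allow $\widetilde O(n)$ preprocessing time. The notation $\widetilde O$ hides powers of $\log n$ that depend on $k,L,\delta$. "With high probability" means with probability $1-n^{-C}$ at each fixed update, for any desired constant $C$.

For a multiset $U$ of edges, $\mu(U)$ is the size of its largest matching and $d_U$ is its vector of vertex degrees. Sizes and degrees count multiplicities.

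**Closures.** For an edge family $W$ and an integer $t\ge1$, let $\mathrm{cl}_t(W)$ consist of all possible edges $e$ with the following property:

> Every set of at most $kt$ vertices that is disjoint from $e$ is disjoint from some member of $W$.

The closure contains $W$ and grows with $W$. If $W$ has constant size, membership can be tested in constant time, since only vertices in members of $W$ matter. The next lemma collects standard facts about representative families. Its proof is in Appendix B.

**Lemma 3.1.** Let $Q_t=\binom{kt+k}{k}$.

(a) If $e_j\notin\mathrm{cl}_t(\{e_1,\dots,e_{j-1}\})$ for $j=1,\dots,r$, then $r\le Q_t$. Consequently, every edge family $U$ has a subfamily $W$ with $|W|\le Q_t$ and $U\subseteq\mathrm{cl}_t(W)$.

(b) If $\mu(W)\le t$, then $\mu(\mathrm{cl}_t(W))=\mu(W)$, and every edge of $\mathrm{cl}_t(W)$ meets a member of $W$.

**Spread multisets.** In Sections 4 and 5 and Appendix A, $1/\delta\ge20$ is an integer and $t=(2/\delta)^{2/\delta}$. A multiset $H$ is *$\beta$-spread* if
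$$|U|\le\beta\,\mu(U)\qquad\text{for every }U\subseteq H\text{ with }\mu(U)\le t.$$
Such a multiset has maximum degree at most $\beta$, and its sub-multisets are $\beta$-spread. The sum of a $\beta$-spread and a $\beta'$-spread multiset is $(\beta+\beta')$-spread.

## 4 A Static Algorithm

We first describe an algorithm that receives $L$ batches of edges, one after another. Section 5 bounds its approximation ratio, and Section 6 makes it dynamic. The dynamic algorithm uses only the following interface.

**Definition 4.1.** An *$L$-level scheme with ratio $\rho$* takes an integer parameter $s\ge1$. It consists of an initial state $\sigma_0$ and procedures Advance and Output. Each state *discards* some set of possible edges. For all edge sets $B_1,\dots,B_L$, the states $\sigma_j=\mathrm{Advance}(\sigma_{j-1},B_j)$ must satisfy the following.

- **(S1)** Each state has a description of $\widetilde O(s)$ bits that determines the discarded edges. Testing an edge takes $\widetilde O(1)$ time. Advance takes expected time $\widetilde O(s+|B_j|)$, and Output takes time $\widetilde O(s)$.
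- **(S2)** The state $\sigma_j$ discards every edge of $B_j$.
- **(S3)** $\mathrm{Output}(\sigma_L)$ is a matching contained in $B_1\cup\dots\cup B_L$. It has at least $|O|/\rho$ edges for every matching $O$ such that $s/4\le|O|\le s$ and each edge of $O$ is discarded by some $\sigma_j$ with $j\ge1$.

Properties (S2) and (S3) must hold for every outcome of the procedures' random choices. The matching $O$ need not lie in the batches.

Let $\beta=\Theta(\log n)$ be a multiple of $10L/\delta$, with a sufficiently large hidden constant. Set
$$x=\frac{\delta s}{10L},\qquad T=\frac{2k\beta}{\delta}.$$
The scheme has two subroutines.

**Lemma 4.2.** Given an edge set $E'$, in expected time $\widetilde O(|E'|+s)$ we can return one of the following:

1. a $\beta$-spread multiset $A$ of edges of $E'$ with $\beta x/2\le|A|\le\beta x$;
2. a *filter*, meaning a set $F\supseteq E'$ of possible edges with $\mu(F)\le10x$, described by $\widetilde O(s)$ bits and supporting membership tests in $\widetilde O(1)$ time.

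**Lemma 4.3.** Let $H$ be a nonempty $\gamma$-spread multiset, where $1\le\gamma=\widetilde O(1)$, and let $\kappa=4\gamma/\delta^2$. In time $\widetilde O(|H|)$ we can find a matching in $H$ of size at least
$$\frac{|H|^2}{(1/4+5\delta)\big(\|d_H\|_2^2+\kappa|H|\big)}.$$

We prove Lemma 4.2 at the end of this section. Lemma 4.3 adapts the unweighted rounding of [HM26], which assumes local distributions over matchings in place of spreadness. We give a full proof in Appendix A.

**Idea of the algorithm.** Each level adds edges whose vertices have small total degree and removes its own edges when that total becomes too large. It never changes the edges kept by earlier levels. An edge discarded for having large degree therefore keeps a large degree in the final summary.

> **Algorithm 1.**
>
> The state $\sigma_j$ holds multisets $H_1,\dots,H_j$, a filter $F_j$, and a flag *full*. Initially it holds no edges. Write $H$ for the sum of the multisets and $d(e)=\sum_{v\in e}d_H(v)$. An edge is *light* if $d(e)<(1-\delta)T$.
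>
> The state **discards** $e$ if the state is full, or $e$ is not light, or $e\in F_j$.
>
> **Advance$(\sigma_{j-1},B_j)$.** Copy $H_1,\dots,H_{j-1}$, set $H_j=F_j=\emptyset$, and repeat:
>
> 1. If $|H|\ge Ts/k$, mark the state full and return it.
> 2. Apply Lemma 4.2 to the light edges of $B_j$. If it returns a filter, store it as $F_j$ and return the state.
> 3. Otherwise add the returned multiset $A$ to $H_j$. Scan $H_j$ and delete each copy $e$ that has $d(e)>T$ when it is scanned.
>
> **Output.** Apply Lemma 4.3 to $H$, with the value of $\gamma$ from Claim 5.1. If $H$ is empty, return the empty matching.

**Proof of Lemma 4.2.** If $E'$ is empty, return the empty filter. Otherwise, write $\mathrm{cl}=\mathrm{cl}_t$ and $Q=Q_t$.

A *cover* consists of a vertex set $Y$ and nonempty families $W_1,W_2,\dots$, each with $|W_i|\le Q$ and $\mu(W_i)\le t$. It *contains* an edge if that edge meets $Y$ or belongs to some $\mathrm{cl}(W_i)$. Its *cost* is $|Y|+\sum_i\mu(W_i)$. By Lemma 3.1(b), a matching contained in a cover has size at most its cost. There are $n^{O(x)}$ covers of cost at most $x$, where the hidden constant depends only on $k$ and $\delta$.

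*Peeling.* Given a multiset $A_0$ of $\beta x$ edges, we split it into a $\beta$-spread remainder and a part contained in a cover of cost at most $x$.

First, while some vertex has more than $\beta$ remaining edges, add it to $Y$ and remove those edges. Let $A_1$ be the result. Its degrees are at most $\beta$.

Call a nonempty family $W\subseteq A_1$ a *candidate* if $|W|\le Q$, $\mu(W)\le t$, and its members are pairwise within distance $2t$ in the intersection graph of $A_1$. Scan the candidates. Whenever more than $\beta\mu(W)$ remaining edges lie in $\mathrm{cl}(W)$, add $W$ to the cover and remove these edges. Each unit of cost removes more than $\beta$ edges, so the total cost is at most $x$.

Each vertex lies in members of only $\widetilde O(1)$ candidates. By Lemma 3.1(b), an edge in $\mathrm{cl}(W)$ meets a member of $W$. Peeling therefore takes $\widetilde O(s)$ time, and membership in the resulting cover can be tested in $\widetilde O(1)$ time.

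Suppose the remainder contains $U$ with $\mu(U)\le t$ and $|U|>\beta\mu(U)$. Both $|U|$ and $\mu(U)$ are additive over connected components, so we may assume that $U$ is connected. Alternate edges on a shortest path in its intersection graph are disjoint, so its diameter is less than $2t$. Lemma 3.1(a) now gives a candidate $W\subseteq U$ with $U\subseteq\mathrm{cl}(W)$. Since $|U|>\beta\mu(W)$, the scan would have removed $U$. Hence the remainder is $\beta$-spread.

*Reweighting.* Give each edge of $E'$ weight one, and perform $r=\lceil11k\log_2n\rceil$ rounds as follows.

1. Draw $\beta x$ edges independently, with probabilities proportional to the weights, and peel this multiset.
2. If at least half of it remains, return the remainder as $A$.
3. Otherwise, check whether the cover contains at least a quarter of the total weight of $E'$. If so, record the cover and halve the weight of every edge it contains. If not, repeat the round.

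Fix a cover that contains less than a quarter of the weight. By Hoeffding's inequality, it contains more than half of the sample with probability at most $e^{-\beta x/8}$. A union bound over the $n^{O(x)}$ covers shows that a round is repeated with probability at most $1/2$. This gives the expected running time.

If all rounds finish, let $F$ consist of the possible edges contained in at least $r/10$ of the recorded covers. Each round multiplies the total weight by at most $7/8$. Thus an edge of $E'$ contained in $a$ covers satisfies $2^{-a}\le n^k(7/8)^r$, and
$$a\ge r\log_2(8/7)-k\log_2n\ge r/10.$$
So $E'\subseteq F$. For a matching $O\subseteq F$, counting incidences with the covers gives $|O|\,r/10\le rx$. Hence $\mu(F)\le10x$. The recorded covers provide the required description and membership test. ∎

## 5 Approximation Factor of Algorithm 1

This section proves the following statement.

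**Lemma 5.0.** If $k\ge320L/\delta^5$, then Algorithm 1 is an $L$-level scheme with ratio $\big(\frac{L}{2L+2}+19\delta\big)k$.

To apply Lemma 4.3, we need to show that $H$ is spread, that its degrees have a small second moment, and that it is large. We take these in turn.

**Claim 5.1.** Step 3 is executed at most $160L/\delta^3$ times over all levels. Consequently, $H$ is $\gamma$-spread for $\gamma=160L\beta/\delta^3$.

*Proof.* Consider the potential
$$\Psi=(2T-k)|H|-\|d_H\|_2^2,$$
which is initially zero. Deleting a copy $e$ with $d(e)>T$ changes it by
$$-(2T-k)+2d(e)-|e|\ge0.$$

Now consider adding $A$. Its edges are light and its degrees are at most $\beta$, so $\|d_A\|_2^2\le k\beta|A|$. The potential increases by
$$(2T-k)|A|-2\sum_{e\in A}d(e)-\|d_A\|_2^2\ \ge\ (2\delta T-k-k\beta)|A|\ \ge\ \delta T|A|.$$
Each execution of Step 3 therefore gains at least $\delta T\beta x/2$.

By Step 1, we always have $|H|\le Ts/k+\beta x\le2Ts/k$. Hence $\Psi\le4T^2s/k$, and the number of executions is at most
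$$\frac{8Ts}{k\delta\beta x}=\frac{160L}{\delta^3}.$$
Finally, $H$ is contained in the sum of the added multisets, each of which is $\beta$-spread. ∎

**Claim 5.2.** The final multiset satisfies $\|d_H\|_2^2\le\frac{2L}{L+1}\,T|H|$.

*Proof.* Write $d_j=d_{H_j}$. Degrees only decrease during the scan in Step 3, so every $e\in H_j$ has $d(e)\le T$ at the end of level $j$. Summing over $H_j$ gives
$$\langle d_j,\ d_1+\dots+d_j\rangle\le T|H_j|.$$
Summing over $j$ and applying Cauchy–Schwarz,
$$T|H|\ \ge\ \frac12\Big(\|d_H\|_2^2+\sum_{j=1}^L\|d_j\|_2^2\Big)\ \ge\ \frac12\Big(1+\frac1L\Big)\|d_H\|_2^2.\qquad∎$$

**Claim 5.3.** If $O$ is a matching as in (S3), then $|H|\ge(1-5\delta)T|O|/k$.

*Proof.* If some state is full, then $|H|\ge Ts/k\ge T|O|/k$. Suppose no state is full.

At most $10Lx=\delta s\le4\delta|O|$ edges of $O$ belong to one of the filters. Every other edge of $O$ is not light at the end of some level $j$. Later levels do not change $H_1,\dots,H_j$, so this edge is not light in the final state either. Since $O$ is a matching,
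$$(1-4\delta)|O|\cdot(1-\delta)T\ \le\ \sum_{e\in O}d(e)\ \le\ \sum_vd_H(v)\ \le\ k|H|.\qquad∎$$

**Proof of Lemma 5.0.** Property (S1) follows from Claim 5.1, the bound $|H|\le2Ts/k$, and the two subroutines. Property (S2) holds because Advance returns only when the state is full or all light edges of $B_j$ belong to $F_j$.

For (S3), the assumption on $k$ gives
$$\kappa=\frac{640L\beta}{\delta^5}\le2k\beta=\delta T.$$
By Lemma 4.3 and Claim 5.2, the output has size at least
$$\frac{|H|/T}{(1/4+5\delta)\big(\frac{2L}{L+1}+\delta\big)}\ \ge\ \frac{|H|/T}{\frac{L}{2L+2}+11\delta}.$$
By Claim 5.3 and $\delta\le1/20$, the ratio is at most
$$\frac{\frac{L}{2L+2}+11\delta}{1-5\delta}\,k\ \le\ \Big(\frac{L}{2L+2}+19\delta\Big)k.\qquad∎$$

**Proof of Corollary 2.** Remove isolated vertices, so that $n\le km$. Run Algorithm 1 with $L=1$ and $B_1$ equal to the whole input, once for each power of two $s\le2m$. Return the largest output. For the value of $s$ with $s/2<\mu\le s$, properties (S2) and (S3) apply to a maximum matching. Rescaling $\delta$ gives the result. ∎

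## 6 Dynamic Implementation of Algorithm 1

We show how to maintain any scheme.

**Lemma 6.1.** Given an $L$-level scheme with ratio $\rho\ge1$ and a constant $\eta>0$, we can maintain a $(\rho+\eta)$-approximate matching with high probability, in worst-case update time $\widetilde O(\Delta^{1/L})$.

Theorem 1 follows from Lemmas 5.0 and 6.1 by taking $\eta=\delta k$ and rescaling $\delta$.

### 6.1 Tools

We use the deamortization theorem of Bernstein, Forster and Henzinger.

**Lemma 6.2** ([BFH19, Theorem 1.1]). Suppose a dynamic data structure stores $\operatorname{poly}(n)$ items, can be built on any such set in polynomial time, and handles each update in expected time $\alpha$. Then each update can be handled in $O(\alpha\log^2n)$ time with high probability. The resulting algorithm keeps $\Theta(\log n)$ copies of the structure and a pointer to an up-to-date copy.

We also need a sparsification bound, proved by the usual filtering argument [LMSV11].

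**Lemma 6.3.** Fix a state $\sigma_{j-1}$ and an edge set $R$. Let $B$ contain each edge of $R$ independently with probability $p$. In expectation, $\mathrm{Advance}(\sigma_{j-1},B)$ leaves $\widetilde O(s/p)$ edges of $R$ undiscarded.

*Proof.* By (S1), the number $\Lambda$ of state descriptions satisfies $\ln\Lambda=\widetilde O(s)$. Put $\ell=\ln\Lambda+k\ln n$. By (S2), a state that leaves more than $\ell/p$ edges of $R$ can be returned only if $B$ misses all of them. This has probability at most $e^{-\ell}$. By a union bound, such a state is returned with probability at most $n^{-k}$. Since $|R|\le n^k$, the expectation is at most $\ell/p+1$. ∎

### 6.2 Data Structures & Setup

For each power of two $s\le2n$, we run $\Theta(\log n)$ independent *instances* with parameter $s$. Each instance stores a matching of $G$, and we point to the largest of these.

An instance with parameter $s$ works on a subhypergraph $G_s$ with $\min\{|G|,k\Delta s\}$ edges. Excess edges wait in a queue, and the oldest one enters when an edge of $G_s$ is deleted. Each update of $G$ causes at most two updates of $G_s$, which do not depend on our random bits. The vertices of a maximum matching meet every edge, so $|G|\le k\Delta\mu(G)$. Thus $G_s=G$ whenever $\mu(G)\le s$. From now on, an update to an instance means an update of $G_s$.

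Let $b$ be the smallest power of two with $b\ge\Delta^{1/L}$. Let $\xi\le1/4$ be a sufficiently small constant power of two. Define
$$p_j=b^{\,j-L}\quad(0\le j\le L),\qquad\tau_j=\max\{1,\ \xi s/p_j\}\quad(1\le j\le L).$$
The periods $\tau_j$ are powers of two, and $\tau_{j+1}$ divides $\tau_j$. An instance stores:

- the states $\sigma_0,\dots,\sigma_L$ and a matching $M$;
- the sets $R_0=G_s$ and $R_j=\{e\in R_{j-1}:\sigma_j\text{ does not discard }e\}$, in balanced search trees;
- a counter, whose initial value is uniform in $\{0,\dots,\tau_1-1\}$.

Initially the states are computed from empty batches.

### 6.3 The Update Algorithm

**Step 1: Recording the update.** Remove a deleted edge from $M$ and from every $R_j$. Add an inserted edge to $R_0$, and test it against the states to decide which other sets it joins. Increment the counter.

**Step 2: Rebuilding levels.** For $j=1,\dots,L$ in order, rebuild level $j$ if $\tau_j$ divides the counter. To do so, draw a fresh sample $B_j$ of $R_{j-1}$ at rate $p_j$, set $\sigma_j=\mathrm{Advance}(\sigma_{j-1},B_j)$, and recompute $R_j$. Rebuilding a level always causes all later levels to be rebuilt.

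**Step 3: Refreshing the matching.** If level $L$ was rebuilt, let $M$ consist of the edges of $\mathrm{Output}(\sigma_L)$ that are still in $G_s$.

### 6.4 Correctness & Running Time

**Proof of Lemma 6.1.** *Running time.* Condition on the initial counter value, which fixes all rebuild times. We have $|R_0|\le k\Delta s\le ks/p_0$. For $j\ge1$, Lemma 6.3 gives $\mathbb E|R_j|=\widetilde O(s/p_j)$ just after level $j$ is rebuilt. At most $\tau_j\le s/p_j$ edges are inserted before its next rebuild, so this bound holds at all times.

Rebuilding level $j$ therefore takes expected time $\widetilde O(s/p_{j-1})$. Over the choice of the initial counter, a fixed update rebuilds level $j$ with probability $1/\tau_j\le p_j/(\xi s)$. Its expected cost at this level is $\widetilde O(p_j/p_{j-1})=\widetilde O(b)$. Step 3 costs $\widetilde O(s)$ with probability at most $1/(\xi s)$, and Step 1 costs $\widetilde O(1)$. Summing over the instances, each update takes expected time $\widetilde O(\Delta^{1/L})$, without amortization.

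*Approximation.* Fix a time at which $\mu=\mu(G)\ge1$, and consider an instance with $s/2<\mu\le s$. Again condition on its initial counter value.

Take a maximum matching of $G$ and remove the edges inserted since the last rebuild of level $L$. There are at most $\tau_L-1\le\xi s$ of these. The remaining matching $O$ satisfies
$$s/4\le\mu-\xi s\le|O|\le s.$$
Since $p_L=1$, property (S2) implies that $R_L$ was empty just after that rebuild. Thus each edge of $O$ is discarded by one of the current states. By (S3), $\mathrm{Output}(\sigma_L)$ has at least $(\mu-\xi s)/\rho$ edges.

An output edge can be missing from $M$ only if it belongs to some $B_j$ and was deleted after $B_j$ was drawn. The edges deleted since level $j$ was last rebuilt form a fixed set of size at most $\tau_j-1\le\xi s/p_j$. Each of them belongs to $B_j$ with probability at most $p_j$. The expected number of missing edges is therefore at most $L\xi s$.

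By Markov's inequality, with probability at least $1/2$,
$$|M|\ \ge\ \frac{\mu-\xi s}{\rho}-2L\xi s\ \ge\ \Big(\frac1\rho-(4L+2)\xi\Big)\mu\ \ge\ \frac{\mu}{\rho+\eta},$$
provided $\xi$ is small enough. With high probability, one of the independent instances succeeds.

Finally, Lemma 6.2 makes the time bound worst-case. A union bound preserves the approximation guarantee across its copies. ∎

**Remark 6.4.** To maintain one explicit list, remove deleted edges from it, and overwrite it whenever the current answer is more than $1+\xi$ times as large. An overwrite costs $\widetilde O(1)$ per edge gained, and the total gain is at most the number of updates. This adds $\widetilde O(1)$ amortized time and loses a factor of $1+\xi$.

## 7 Beating Maximal Matching for Every Rank

By Lemma 6.1, Theorem 3 follows from an $L$-level scheme with ratio $k-2^{-O(kL)}$. Our scheme builds a greedy matching and stores edges that may later replace one of its edges by two. Put
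$$Q=\binom{2k}{k},\qquad C=8kQ,\qquad\zeta=\frac1{8kC}.$$

The state holds a matching $M=S_1\cup\dots\cup S_j$, where $S_i$ was added at level $i$. Let $V(M)$ be its vertex set. An edge $e$ is a *wing* of $f\in M$ if $e\cap V(M)$ is a single vertex of $f$. The vertices of $e\setminus f$ are its *tips*.

Each $f\in M$ has a family $W_f$ of edges that were wings of $f$ when they were stored. A vertex is *$i$-crowded* if it is a tip of $C$ stored edges in the families $W_f$ with $f\in S_i$.

> **Algorithm 2.**
>
> If $|M|=s$, the state **discards** every edge. Otherwise it discards each edge with at least two vertices in $V(M)$. It also discards each wing of an edge $f\in S_i$ that lies in $\mathrm{cl}_1(W_f)$ or has an $i$-crowded tip.
>
> **Advance.** Scan $B_j$ and add each edge disjoint from the current $V(M)$ to $S_j$, stopping if $|M|=s$. Then scan $B_j$ again. Each edge that is not currently discarded is a wing of some $f$; store it in $W_f$.
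>
> **Output.** Scan the edges $f\in M$. Replace $f$ by two disjoint members of $W_f$ if it has two such members whose tips avoid $V(M)$ and all earlier replacements.

By Lemma 3.1(a), $|W_f|\le Q$, which gives (S1). The set of discarded edges only grows during the second scan, and a stored wing is discarded from then on. This gives (S2). The output is a matching with at least $|M|$ edges, so for (S3) we may assume that $|M|<s$.

We select a level by the geometric argument of [BLM20, Claim 5.3].

**Claim 7.1.** Let $\alpha=(1+1/\zeta)^{-L}$. Some $i$ satisfies $\sum_{j>i}|S_j|\le\zeta|S_i|$ and $|S_i|\ge\alpha|M|$.

*Proof.* Let $a_j=\sum_{l\ge j}|S_l|$, with $a_{L+1}=0$. Take the smallest $i$ with $a_{i+1}\le\zeta|S_i|$. For $j<i$ we have $a_j\le(1+1/\zeta)a_{j+1}$. Also $a_i\le(1+1/\zeta)|S_i|$. Multiplying these inequalities bounds $a_1=|M|$ as claimed. ∎

**Proof of Theorem 3.** Fix $i$ as in Claim 7.1 and a matching $O$ as in (S3). Every edge of $O$ meets $V(M)$, so $|O|\le k|M|$. Let $w(f)\le k$ count the edges of $O$ that are wings of $f$ with respect to the final $M$. All other edges of $O$ use at least two vertices of $V(M)$, so
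$$|O|\le\sum_{f\in M}\frac{k+w(f)}2.$$
If at least half of the edges $f\in S_i$ have $w(f)\le1$, then $|O|\le k|M|-|S_i|/4\le(k-\alpha/4)|M|$, and we are done.

Otherwise, more than half have $w(f)\ge2$. Each of their wings in $O$ was already a wing of the same edge when it was discarded. It therefore lies in $\mathrm{cl}_1(W_f)$ or contains an $i$-crowded vertex. There are at most $kQ|S_i|/C=|S_i|/8$ such vertices, and each lies in at most one edge of $O$. By Lemma 3.1(b), at least $3|S_i|/8$ edges $f\in S_i$ have two disjoint members in $W_f$. Fix such a pair for each of them.

The tips of these pairs avoid $S_1,\dots,S_i$. Later levels cover at most $k\zeta|S_i|$ vertices, and each vertex is a tip of at most $C$ of the pairs. Thus at most $kC\zeta|S_i|=|S_i|/8$ pairs have a tip in $V(M)$. At least $|S_i|/4$ usable pairs remain.

Each replacement made by Output accounts for at most $1+2(k-1)C\le2kC$ usable pairs: the pair of the replaced edge, and the pairs sharing a tip with the replacement. Output therefore makes at least $|S_i|/(8kC)=\zeta|S_i|$ replacements. It returns at least $(1+\zeta\alpha)|M|$ edges.

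The ratio is at most
$$\max\Big\{k-\frac\alpha4,\ \frac{k}{1+\zeta\alpha}\Big\}=k-2^{-O(kL)}.$$
Apply Lemma 6.1 with $\eta$ equal to half of the gain over $k$. ∎

## Appendix A: Rounding a Spread Hypergraph

We prove Lemma 4.3. The quadratic potential and the descent through local matchings are due to [HM26]. We use an averaging argument in place of their local distributions, so that spreadness suffices.

Treat the copies in $H$ as distinct elements, all initially *live*. Let $N(e)$ be the set of live elements that meet $e$, including $e$ itself, and let $N(P)=\bigcup_{e\in P}N(e)$. Since $H$ is $\gamma$-spread, $|N(e)|\le k\gamma$.

We maintain weights $z_e\ge0$ on the live elements and write $z(U)=\sum_{e\in U}z_e$. Define
$$\Phi=2\sum_ez_e-\sum_ez_e\,z(N(e))-\kappa\sum_ez_e^2,\qquad g_e=z(N(e))+\kappa z_e.$$
Initially every weight equals
$$\lambda=\frac{|H|}{\|d_H\|_2^2+\kappa|H|},\qquad\text{so that}\qquad\frac1{k\gamma+\kappa}\le\lambda\le\frac1{1+\kappa}.$$
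Since $\sum_e|N(e)|\le\|d_H\|_2^2$, the initial potential is at least $\lambda|H|$.

**Balancing.** Let $h=\delta\lambda$. All weights will be multiples of $h$. While possible, increase $z_e$ by $h$ if $g_e<1-\delta$, or decrease it by $h$ if $z_e>0$ and $g_e>1+\delta$. Each step raises $\Phi$ by at least
$$2h\delta-(1+\kappa)h^2\ge h\delta.$$
When no step applies, we call $z$ *balanced*. Every element with $z_e>0$ then has $|g_e-1|\le\delta$, and in particular $z_e\le2/\kappa$.

**Committing.** To commit a matching $P$ of live elements, add it to the output and delete $N(P)$ from the live elements. Let $D(P)$ be the resulting decrease of $\Phi$. Write $W=N(P)$ and $c_e=z(N(e)\setminus W)$. Expanding the quadratic terms shows that, for balanced $z$,
$$D(P)=\sum_{e\in W}z_e(2-g_e-c_e)\ \le\ \sum_{e\in W}z_e(1+\delta-c_e).\tag{1}$$

Put $\theta=1/4+5\delta$. Call a nonempty matching $P$ *cheap* if $D(P)\le\theta|P|$.

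**Claim A.1.** If $z$ is balanced and nonzero, a cheap matching can be found in $\widetilde O(1)$ time.

*Proof.* For a nonempty matching $P$ of positive-weight elements, let $r(P)=z(N(P))/|P|$. We start with a single positive-weight element, for which $r(P)\le1+\delta$.

Suppose that $P$ is not cheap, that $r=r(P)\le1+\delta$, and that $2|P|/\delta\le t$. We construct a matching $P'$ of positive-weight elements with $|P'|\le2|P|/\delta$ and $r(P')\le r-\delta$.

Set $W=N(P)$ and $u_e=1+\delta-c_e\le1+\delta$. Let
$$U=\{e\in W:\ z_e>0,\ u_e\ge\theta/r-\delta\}.$$
Since $\theta/r-\delta\ge0$, inequality (1) gives
$$\frac\theta r\,z(W)=\theta|P|<\sum_{e\in W}z_eu_e\le\Big(\frac\theta r-\delta\Big)z(W)+(1+\delta)z(U).$$
Hence $z(U)\ge\delta z(W)/2$, and
$$|U|\ge\frac{\kappa z(U)}2\ge\frac{\gamma z(W)}\delta.$$

Spreadness gives $\mu(U)\ge\min\{t+1,\ z(W)/\delta\}$. Also
$$\lceil z(W)/\delta\rceil\le(1+1/\delta)|P|\le2|P|/\delta\le t.$$
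Thus $U$ contains a matching $P'$ with exactly $\lceil z(W)/\delta\rceil$ elements. It satisfies
$$z(N(P'))\le z(W)+\sum_{e\in P'}c_e\le|P'|\Big(1+3\delta-\frac\theta r\Big).$$
Using $1/(4r)\ge1-r$ and $5\delta/r\ge4\delta$, we obtain $\theta/r\ge1-r+4\delta$. Therefore $r(P')\le r-\delta$.

Since $r(P)$ cannot be negative, repeating this step reaches a cheap matching within $2+1/\delta$ steps. All matchings involved have size at most $(2/\delta)^{2+1/\delta}\le t$, so the size condition holds throughout. Each step searches for a constant-size matching among $\widetilde O(1)$ elements, which we do by enumeration. ∎

We alternate between balancing and committing a cheap matching until the balanced vector is zero. The committed edges form a matching $M$, since each commit deletes all elements that meet it. The final potential is zero, balancing never decreases the potential, and the commits decrease it by at most $\theta|M|$ in total. Therefore
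$$|M|\ge\frac{\lambda|H|}\theta,$$
which is the bound in Lemma 4.3.

For the running time, we always have $\Phi\le\sum_e(2z_e-\kappa z_e^2)\le|H|/\kappa$. The commits decrease $\Phi$ by at most $\theta|H|$. Hence there are $O(|H|/(h\delta))=\widetilde O(|H|)$ balancing steps and at most $|H|$ commits. Each affects $\widetilde O(1)$ values $g_e$, so a list of the applicable balancing steps can be maintained in $\widetilde O(1)$ time per operation. ∎

## Appendix B: Missing Proofs

We use the skew version of Bollobás's inequality [Fra82, Kal84]. Suppose that sets $A_1,\dots,A_r$ have size at most $a$ and sets $X_1,\dots,X_r$ have size at most $b$. If $A_j\cap X_j=\emptyset$ for all $j$, and $A_i\cap X_j\ne\emptyset$ whenever $i<j$, then $r\le\binom{a+b}{a}$.

**Proof of Lemma 3.1.** (a) For each $j$, some set $X_j$ of at most $kt$ vertices is disjoint from $e_j$ and meets all of $e_1,\dots,e_{j-1}$. The skew inequality gives $r\le Q_t$. For the second assertion, scan $U$ and keep each edge that is not in the closure of the edges kept before it.

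(b) Since $W\subseteq\mathrm{cl}_t(W)$, it suffices to rule out $\mu(W)+1$ disjoint edges in the closure. Given such edges, replace them one at a time by members of $W$. At each step, the other $\mu(W)\le t$ edges cover at most $kt$ vertices and are disjoint from the edge being replaced. Some member of $W$ therefore avoids them all. We end with $\mu(W)+1$ disjoint members of $W$, a contradiction.

Finally, the vertex set of a maximum matching of $W$ has size at most $kt$ and meets every member of $W$. By the definition of the closure, it meets every edge of $\mathrm{cl}_t(W)$. ∎
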